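\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\claim}[2]{\medskip\noindent{\bf #1.} {\sl #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}
\newcommand{\entry}{\par\smallskip\noindent\hangindent 30pt}
\title{An exact local classical model for\\ lattice quantum electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
Morgan (2001, quant-ph/0109027) obtained the perturbation series of quantum
electrodynamics from commuting fields by imposing the two fermionic sign
rules as a prescription. Both rules are derived here from an explicit
interaction, and the construction is made nonperturbative. For every positive
fermion mass, every coupling and every finite volume, Euclidean lattice
quantum electrodynamics is exactly a marginal of a classical probability
measure with a real, gauge invariant, finite range action and a fixed number
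of commuting fields per site. All its fermionic correlation functions are
expectations of classical observables. With more fields, still finitely many,
nearest neighbour interactions suffice. The construction works for any
compact gauge group. No local model with finitely many Gaussian matter fields
reproduces the electron determinant.
\end{quote}

\bigskip

Morgan (2001b), building on the Klein-Gordon model of Morgan (2001a), proposed
to read quantum electrodynamics as a classical statistical field theory with a
commuting Dirac field. The Feynman rules of such a theory lack the signs for
closed fermion loops and for permutations of external fermion lines, and these
were stipulated to be part of the interaction. No action or probability
measure producing them was given, and it was left open whether another
classical formalism would make them natural. Here I give such a formalism. In
Minkowski space it yields both signs from a covariant local interaction, to
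all orders of perturbation theory. On a Euclidean lattice, where the quantum
theory has a nonperturbative definition, it yields a classical model that is
exact, positive and local, with finitely many fields per site. This is a
statement about what classical probability can represent, and I do not propose
the new fields as constituents of nature.

As far as I know, no earlier construction has those four properties together.
The real time classical models of Wetterich (2012), Morgan (2019) and
Topa (2026) concern external electromagnetic fields, free fields, or special
interactions. Exact lattice bosonization, as in Chen (2020), leads to quantum
spin systems and does not supply positive weights. The closest work comes from
lattice simulation. The pseudofermions of Weingarten and Petcher (1981) are
exact and positive, but their action contains the inverse Dirac operator and
is nonlocal. The bosonic theories of L\"uscher (1994) and Slavnov (1996) are
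local, but become exact only with infinitely many fields. With finitely many,
a determinant is left over. Borrelli, de Forcrand and Galli (1996) account for
it by a global Metropolis test, and in the block factorization of C\`e, Giusti
and Schaefer (2017) it remains as a global reweighting factor. We will take
over L\"uscher's polynomial approximation and represent the leftover
determinant itself by local positive weights.

The signs come from one kernel. Call a measurable function $h\ge0$ on
$(0,1)^2$ {\it descending} if $h(s,t)=0$ whenever $s\ge t$, and
$\int_0^1h(s,t)\,ds=1$ for every $t$. Unless I say otherwise, $h$ is the
kernel of Hardy's averaging operator:
\begin{equation}\label{kernel}
 h(s,t)=\frac{{\bf 1}[s<t]}{t},\qquad k(s,t)=h(s,t)-1 .
\end{equation}

\claim{Lemma 1}{Let each $k_l$ and each $k_{ij}$ be a descending kernel minus
one. For every $\ell\ge1$,
\begin{equation}\label{cycle}
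 \int_{(0,1)^\ell}k_1(s_1,s_2)k_2(s_2,s_3)\cdots k_\ell(s_\ell,s_1)\,ds=-1 .
\end{equation}
For every complex matrix $K$ indexed by a finite set $I$,
\begin{equation}\label{det}
 \int_{(0,1)^I}\prod_{i\in I}
 \Big(1+\sum_{j\in I}K_{ij}\,k_{ij}(s_i,s_j)\Big)\,ds=\det(1-K).
\end{equation}
Both integrals converge absolutely.}

\pf For $E\subset I$ and $f:E\to I$, consider a product
$\prod_{i\in E}h_i(s_i,s_{f(i)})$ of descending kernels. If $f$ has a cycle,
the product vanishes identically, because $s$ cannot increase strictly all the
way round. If $f$ has no cycle, the product integrates to 1. Indeed, some
$i\in E$ then lies outside $f(E)$, so $s_i$ occurs only once, as a first
argument. Integrating over $s_i$ removes that factor, and we can repeat. Both
integrands are finite linear combinations of such products, which proves
absolute convergence.

Expand the integrand of (\ref{cycle}). The term with $\ell$ descending kernels
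vanishes, and the others give $\sum_{l=1}^\ell\binom{\ell}{l}(-1)^l=-1$.

The integrand of (\ref{det}) is the sum over $E$ and $f$ of
$\prod_{i\in E}K_{if(i)}k_{if(i)}(s_i,s_{f(i)})$. If $f$ is not a permutation
of $E$, some $i\in E$ lies outside $f(E)$, and the integral over $s_i$ is
zero. If $f$ is a permutation of $E$, (\ref{cycle}) gives $-1$ for each cycle,
or $(-1)^{|E|}\operatorname{sgn}f$ in all. The integral is therefore
$\sum_E(-1)^{|E|}\det(K_{ij})_{i,j\in E}=\det(1-K)$. \done

Equation (\ref{det}) is an integral form of the directed matrix-tree theorem
(see Chaiken (1982)). Forman (1993) and Kenyon (2011) give related forest
expansions for Laplacians with a connection. In those expansions the
conditions on cycles are global, whereas here the variables $s_i$ enforce them
locally. The use of real times to exclude cycles from a matrix-tree sum also
occurs in Gomez-Rodriguez, Leskovec and Krause (2010).

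To construct a classical electrodynamics in Minkowski space, take commuting
Dirac fields $\psi(x,s)$ and $\bar\psi(y,t)$ with an internal coordinate in
$(0,1)$. Let their contraction be $S_F(x-y)\delta(s-t)$, where $S_F$ is the
electron propagator. For any spinor matrix $\Gamma$, put
\[
 [\bar\psi(y)\Gamma\psi(x)]
 =\int_0^1\!\!\int_0^1\bar\psi(y,s)\,\Gamma\,k(s,t)\,\psi(x,t)\,ds\,dt ,
\]
and take the interaction to be $-eA_\mu(x)[\bar\psi(x)\gamma^\mu\psi(x)]$.
This is Poincar\'e covariant and local in space-time.

\claim{Proposition 1}{In the formal perturbation expansion of any correlation
function of photon fields and bracketed bilinears, every diagram has the same
space-time integrand, including its sign, as in quantum electrodynamics.}

\pf A complete contraction of the spinor fields is a permutation of the
bilinears, counting both interaction vertices and external bilinears.
Anticommuting fields give a trace of propagators and a factor $-1$ for each
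cycle. The commuting fields give the same traces. Their delta functions
identify the second argument of each $k$ with the first argument of the next
$k$ in its cycle, so by (\ref{cycle}) each cycle again has a factor $-1$.
\done

Cycles containing only interaction vertices are closed fermion loops, which
gives the first sign rule. The other cycles are those of the permutation $\pi$
by which open lines join the $\ell$ external bilinears. They give
$(-1)^\ell\operatorname{sgn}\pi$, which is the second rule.

A probability measure needs more than this, because the factors in (\ref{det})
are complex when $K$ is a Dirac hopping matrix. Let $\Lambda$ be a finite
periodic lattice of unit spacing in $d$ dimensions, with graph distance
$|x-y|$. The link variables $U$ take values in $U(1)$ or in any other compact
group. The fermion field has $N$ components per site, counting spin, colour
and flavour, and may be periodic or antiperiodic in each direction. Grassmann
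integration with action $\bar\psi D\psi$ leaves the measure
$\det D(U)\,d\mu(U)$, where $\mu$ is the pure gauge measure. All our
identities hold at each fixed $U$, so the gauge action and its coupling are
arbitrary.

The operator $D$ is gauge covariant and of nearest neighbour type: its
$N\times N$ block $D_{xy}$ vanishes for $|x-y|>1$ and depends at most on the
link joining $x$ and $y$. It is also massive, in the sense that
\begin{equation}\label{gap}
 a|v|\le|Dv|\le b|v|\quad\hbox{for all }v,
\end{equation}
with $0<2a\le b$ independent of $U$ and $\Lambda$. Specifically, $D$ may be
any direct sum of operators of the following three kinds.

\smallskip
(i) A Wilson operator with $m>0$, for even $d$:
\[
 D=m+GG^\dagger+\tfrac12\sum_{\mu=1}^d\gamma_\mu(T_\mu-T_\mu^\dagger),\qquad
 G^\dagger v=\big(\tfrac12(T_\nu-1)v\big)_{\nu=\pm1,\dots,\pm d},
\]
where $T_\mu$ is the unitary covariant shift and $T_{-\mu}=T_\mu^\dagger$.

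(ii) A staggered operator with $m>0$, for even side lengths. This has the same
form, with $G=0$ and the staggered signs in place of the $\gamma_\mu$.

(iii) A pair $D_0\oplus D_0^\dagger$, where $D_0$ is any covariant nearest
neighbour operator satisfying (\ref{gap}). Up to conjugation by $\gamma_5$,
this includes the Wilson doublet with arbitrary bare mass and nonzero twisted
mass.
\smallskip

\noindent In (i) and (ii) the Hermitian part of $D$ is at least $m$, so
(\ref{gap}) holds with $a=m$ and $b=2m+3d$.

The first ingredient plays the part of Morgan's classical Dirac field, which
contributes $1/\det D$. For a single flavour I use the chiral Schur
decomposition, as Ogawa, Chiu and Hsieh (2009) do for pseudofermions.

\claim{Lemma 2}{There are commuting fields with a positive definite, gauge
invariant quadratic action $S_1$ such that $\int e^{-S_1}$ is a positive
constant times $1/\det D(U)$. Each term of $S_1$ involves only one site and
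its neighbours.}

\pf We may treat the summands of $D$ separately. For (iii), take
$S_1=|D_0\xi|^2$. For (i), split the field by chirality, and for (ii), split
it into even and odd sites. In both cases
\[
 D=\begin{pmatrix}V&C\\-C^\dagger&V\end{pmatrix},\qquad V=m+GG^\dagger,\qquad
 \det D=\det V\,\det(V+CV^{-1}C^\dagger),
\]
with $C$ a nearest neighbour operator. Take complex fields $\xi$ and $u$, and
\[
 S_1=m|\xi|^2+|G^\dagger\xi|^2+|u|^2+m^{-1}|C^\dagger\xi-Gu|^2 .
\]
Since $\det(1+G^\dagger G/m)=\det(V/m)$, integrating the exponential of minus
the last two terms over $u$ gives a constant times
$(\det V)^{-1}\exp(-\xi^\dagger CV^{-1}C^\dagger\xi)$. The integral over $\xi$
then supplies $1/\det(V+CV^{-1}C^\dagger)$. \done

It remains to produce $|\det D|^2$. Let $n$ be the least positive integer with
\begin{equation}\label{n}
 e^{2na/b}\ge16N(4n+1)^d,\qquad\hbox{and put}\quad q=(4n+1)^d .
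\end{equation}
For fixed $N$ and $d$ we have $n=O\big((b/a)\log(b/a)\big)$. With $\tau_n$ the
Chebyshev polynomial of degree $n$, define polynomials $\rho$ and $P$ by
\[
 \rho(\lambda)=1-\lambda P(\lambda)
 =\tau_n\Big(\frac{b^2+a^2-2\lambda}{b^2-a^2}\Big)\Big/
  \tau_n\Big(\frac{b^2+a^2}{b^2-a^2}\Big),
\]
and put $R=\rho(D^\dagger D)$ and $Q=P(D^\dagger D)D^\dagger$. These operators
have ranges at most $2n$ and $2n-1$. On $[a^2,b^2]$ the numerator of $\rho$
has modulus at most 1, and the denominator is at least
$\frac12\big(\frac{b+a}{b-a}\big)^n\ge\frac12e^{2na/b}$. Hence
\begin{equation}\label{small}
 QD=1-R,\qquad \|R\|\le\frac1{8Nq},\qquad
 |\det D|^2=\frac{|\det(1-R)|^2}{\det Q^\dagger Q}.
\end{equation}
A commuting spinor field $\phi$ with action $|Q\phi|^2$ supplies the
denominator. The numerator is the leftover determinant of the multiboson
method.

To represent it, give each site a unitary matrix $g_x\in U(N)$, whose columns
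are $N$ orthonormal commuting spinors. Let $\omega=e^{2\pi{\rm i}/3}$, and let
$e_1,\dots,e_N$ be the standard basis. For each index $i=(x,\alpha,c)$, with
$1\le\alpha\le N$ and $c\in\{0,1,2\}$, introduce a scalar $s_i\in(0,1)$ and
the unit spinor $\chi_i=\omega^cg_xe_\alpha$. The $3N$ spinors at a site sum
to zero.

Let $B_{xy}=1/(2q)$ for $|x-y|\le2n$, and $B_{xy}=0$ otherwise. Every row of
$B$ has the same sum $\theta\le\frac12$, so $\det(1-B)>0$. For
$i=(x,\alpha,c)$ and $j=(y,\beta,c')$, define
\begin{equation}\label{K}
 K_{ij}=\frac13\Big(\frac{B_{xy}}N+\chi_i^\dagger R_{xy}\chi_j
        +\overline{\chi_i^\dagger R_{xy}\chi_j}\Big),\qquad
 W_i=1+\sum_jK_{ij}\,k(s_i,s_j).
\end{equation}
The passage from $R$ to $K$ is a threefold version of the double cover by
which Gremban (1996) removes signs from diagonally dominant matrices.

\claim{Lemma 3}{For all $U$, $g$ and $s$ we have $W_i\ge\frac12$, and
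\begin{equation}\label{factor}
 \det(1-K)=\det(1-B)\,\det(1-R)\,\overline{\det(1-R)} .
\end{equation}}

\pf If $|x-y|>2n$ then $K_{ij}=0$. Otherwise (\ref{small}) gives
\begin{equation}\label{lower}
 K_{ij}\ge\frac13\Big(\frac1{2Nq}-\frac2{8Nq}\Big)=\frac1{12Nq}.
\end{equation}
Because the spinors at each site sum to zero, $\sum_jK_{ij}=\theta$. Thus
\begin{equation}\label{W}
 W_i=1-\theta+\sum_jK_{ij}\,h(s_i,s_j)\ge\tfrac12 .
\end{equation}
For $l=0,1,2$, the matrices $(\Pi_l)_{cc'}=\omega^{l(c'-c)}/3$ are mutually
orthogonal projections of rank one, with sum 1. Let $\Pi$ be the $N\times N$
rank one projection whose entries are all $1/N$, and let $g=\bigoplus_xg_x$.
Then (\ref{K}) reads
\[
 K=(B\otimes\Pi)\otimes\Pi_0+(g^\dagger Rg)\otimes\Pi_1
   +\overline{(g^\dagger Rg)}\otimes\Pi_2 ,
\]
from which (\ref{factor}) follows. \done

The classical matter fields are $\Phi=(\xi,u,\phi,g,s)$. The reference measure
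$d\Phi$ is normalized Haar measure for each $g_x$ and Lebesgue measure for
everything else. The action is
\begin{equation}\label{action}
 S(U,\Phi)=S_1+|Q\phi|^2-\sum_i\log W_i .
\end{equation}

\claim{Theorem 1}{The action (\ref{action}) is a sum over sites of real, gauge
invariant terms, each depending only on fields within distance $2n$ of its
site. The range $2n$ is independent of $\Lambda$, and the number of fields per
site is bounded in terms of $N$ and $d$ alone. For every $U$,
\begin{equation}\label{main}
 \int e^{-S(U,\Phi)}\,d\Phi=Z_0\det D(U),
\end{equation}
where $Z_0>0$ does not depend on $U$. The classical probability measure
proportional to $e^{-S}\,d\Phi\,d\mu(U)$ therefore has the lattice gauge
theory with dynamical fermions as its exact marginal.}

\pf The action is real by Lemma 3, and the range and field count can be read
from the definitions. Under a gauge transformation $\Omega$, the fields $\xi$,
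$u$, $\phi$ and $g$ are multiplied on the left by $\Omega_x$, and $s$ is
fixed. Then $Q\phi$ is covariant and $\chi_i^\dagger R_{xy}\chi_j$ is
invariant, so every term is invariant. By Lemmas 1 and 3, the integral of
$\prod_iW_i$ over $s$ is $\det(1-B)|\det(1-R)|^2$, whatever $g$ may be. The
integral over $\phi$ is a constant times $1/\det Q^\dagger Q$. By
(\ref{small}), their product is a positive constant times $|\det D|^2$.
Lemma 2 shows that $\det D>0$ and removes one power of it. \done

For one Wilson electron in four dimensions, the fields at a site are a Dirac
spinor, nine two-component spinors, a $U(4)$ matrix and twelve scalars,
whatever the mass and charge. The action can be made smooth by taking
$h(s,t)=\eta(s/t)/t$, where $\eta$ is a smooth probability density with
compact support in $(0,1)$.

The scalars do not drift towards the singularity of (\ref{kernel}) as the
volume grows. Expand the product of the factors (\ref{W}). Given $U$ and $g$,
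we may sample $s$ by first choosing a rooted spanning forest, with weight
$K_{ij}$ for each edge and $1-\theta$ for each root. Then $s_i$ is a product
of independent uniform variables, one for each vertex on the branch from $i$
to its root. By Wilson (1996), that branch is distributed as the loop erasure
of the walk with transition probabilities $K_{ij}$, killed with probability
$1-\theta$ at each step. Thus $-\log s_i$ is stochastically dominated by a
geometric sum of unit exponentials, which is exponential with rate
$1-\theta$. For $0<\sigma<1$, the probability that $s_i<\sigma$ is
consequently at most $\sqrt\sigma$, uniformly in $U$ and $\Lambda$.

External fermion lines need no further fields. Let $J$ be any matrix on the
fermion indices. It may depend on $U$, and so may contain Wilson lines. Define
classical random variables
\[
 X_i(J)=\frac1{3W_i}\sum_j\chi_i^\dagger(QJ)_{xy}\chi_j\,k(s_i,s_j),\qquad
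 X(J)=\sum_iX_i(J).
\]
Apart from $J$ itself, they involve only fields within distance $4n$ of the
sites on which $J$ acts. Write $\langle\,\cdot\,\rangle_U$ for the normalized
Grassmann average at fixed $U$, and $\mathbb E_U$ for classical expectation
conditional on $U$.

\claim{Theorem 2}{For all $U$ and all $J_1,\dots,J_\ell$,
\begin{equation}\label{corr}
 \Big\langle\prod_{l=1}^\ell\bar\psi J_l\psi\Big\rangle_U
 =\mathbb E_U\sum_{i_1,\dots,i_\ell\ {\rm distinct}}\
  \prod_{l=1}^\ell X_{i_l}(J_l).
\end{equation}
If the sets of sites at which the $J_l$ have nonzero rows are pairwise at
least $4n$ apart, the right side is the ordinary moment
$\mathbb E_U\prod_lX(J_l)$.}

\pf In the second of the three terms of $K_{ij}$, replace $R$ by $R-QJ$, and
leave the conjugate term alone. This turns $W_i$ into $W_i(1-X_i(J))$. In the
proof of (\ref{factor}) it changes only the coefficient of $\Pi_1$. Lemma 1
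holds for complex matrices, so
\[
 \mathbb E_U\prod_i\big(1-X_i(J)\big)=\frac{\det(1-R+QJ)}{\det(1-R)}
 =\frac{\det(D+J)}{\det D}=\big\langle e^{-\bar\psi J\psi}\big\rangle_U .
\]
Put $J=\sum_lt_lJ_l$ and compare coefficients of $t_1\cdots t_\ell$ to obtain
(\ref{corr}). Finally, $X_i(J)=0$ unless $i$ is within distance $2n-1$ of a
nonzero row of $J$. Under the separation hypothesis, terms with a repeated
index therefore vanish. \done

Every nonvanishing fermionic correlation function is a linear combination of
those in (\ref{corr}). Multiplying by a function of $U$ and averaging gives
all mixed correlation functions too. The second sign rule thus holds
nonperturbatively. Its antisymmetry is compatible with commuting variables
because $X$ represents a bilinear as a whole, and is not a product of two
fields. Currents and densities are represented by bounded random variables. To
see this, note that $k$ may be replaced by $h$ in $X_i$, since the spinors at
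a site sum to zero. If $J$ has range at most one, (\ref{lower}) and (\ref{W})
then give $|X_i(J)|\le4Nq\|QJ\|$.

The range in Theorem 1 is of the order of the Compton wavelength times a
logarithm. We can exchange this range for a larger number of fields, and so
obtain an exact theory that is as local as L\"uscher's approximate one. The
idea is to pass unbiased noisy copies of the data from site to site. Unbiased
estimates were used to keep a simulation exact by Kennedy and Kuti (1985).

\claim{Theorem 3}{Equation (\ref{main}) also holds with $e^{-S}$ replaced by a
product of nonnegative, gauge invariant factors, each involving only one site,
its nearest neighbours, and the links joining them. The reference measure is
again a product of Lebesgue and Haar measures. The number of fields per site
is bounded in terms of $N$, $d$ and $b/a$, independently of $\Lambda$.}

\pf The factor $e^{-S_1}$ already has the required form. Write
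$P(\lambda)=P_0\prod_{l=1}^{n-1}(\lambda-w_l^2)$ and
$H=\big(\begin{smallmatrix}0&D^\dagger\\D&0\end{smallmatrix}\big)$. Then
$|\det(H-w_l)|=|\det(D^\dagger D-w_l^2)|$, which is nonzero because $Q$ is
invertible. As in L\"uscher (1994), we may therefore replace $|Q\phi|^2$ by
$|D\phi_0|^2+\sum_l|(H-w_l)\phi_l|^2$, changing only $Z_0$.

We now localize $W_i$. The matrix $\Delta=g^\dagger Dg$ is gauge invariant,
and $g^\dagger Rg=\rho(\Delta^\dagger\Delta)$. Write
$\rho(\lambda)=\sum_l\rho_l\lambda^l$, and for nearest neighbour block
matrices $\Delta_1,\dots,\Delta_{2n}$ put
\[
 \hat R=\sum_{l=0}^n\rho_l\,
 \Delta_1^\dagger\Delta_2\cdots\Delta_{2l-1}^\dagger\Delta_{2l}.
\]
This is real affine in each argument separately, and equals $g^\dagger Rg$
when every argument is $\Delta$. Its row at $x$ involves only blocks $(y,z)$
with both sites within distance $2n$ of $x$.

For each index $i$ at $x$, each of the $2n$ arguments, and each such block,
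introduce a separate chain of $N\times N$ matrix fields $Y_1,Y_2,\dots$. Place
them at the successive sites of a fixed shortest path, starting at $y$ and
ending at $x$. Set $Y_0=\Delta_{yz}$, and give each $Y_l$ the normalized
uniform density on the ball $\|Y_l-Y_{l-1}\|\le\delta$. The last member of the
chain has mean $\Delta_{yz}$ and lies within $(2n+1)\delta$ of it.

Evaluate the row of $\hat R$ at $x$ on the last members of the chains
belonging to $i$. This row is a polynomial whose coefficients and number of
terms are bounded independently of $\Lambda$, and $\|\Delta_{yz}\|\le b$. By
(\ref{small}), we can therefore fix $\delta>0$, independently of $\Lambda$ and
$U$, so that $\|\hat R_{xy}\|\le1/(4Nq)$ wherever the chain densities are
nonzero. There, the numbers
\[
 \hat K_{ij}=\frac13\Big(\frac{B_{xy}}N
 +2\operatorname{Re}\big(\omega^{c'-c}(\hat R_{xy})_{\alpha\beta}\big)\Big)
\]
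are nonnegative. Their mean is $K_{ij}$, because different arguments of
$\hat R$ use independent chains.

Next, for each pair $i,j$ with $|x-y|\le2n$, set $t_0=s_j$ and introduce a
separate chain of scalars $t_1,\dots,t_{|x-y|}$ along a shortest path from $y$
to $x$, with densities $h(t_l,t_{l-1})$. Call its last member $t_{ij}$, so
that $t_{ij}=s_j$ if $y=x$. Replace $W_i$ by
\[
 \hat W_i=1-\theta+\sum_j\max(\hat K_{ij},0)\,h(s_i,t_{ij}).
\]
The maximum has no effect where the chain densities are nonzero. The factor
$\hat W_i$ is positive and involves only fields at $x$, and each chain density
involves at most two adjacent sites. All the new fields are gauge invariant.
Only indices $i$ within distance $2n$ of a site place fields there, which
bounds their number.

Given $U$, $g$ and $s$, the chain densities define independent probability
distributions, and each chain occurs in only one $\hat W_i$. Integrating over
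the chains thus turns $\prod_i\hat W_i$ into
\[
 \prod_i\Big(1+\sum_jK_{ij}\big(h_{ij}(s_i,s_j)-1\big)\Big),
\]
where $h_{ij}$ is the $(|x-y|+1)$-fold iterate of $h$. An iterate of a
descending kernel is descending, so Lemma 1 again gives $\det(1-K)$. The rest
of the proof is that of Theorem 1. \done

Theorem 2 holds in this model too, with the same proof, if $h_{ij}-1$ is used
in place of $k$ in the definitions of $W_i$ and $X_i$.

One might hope to stay closer to Morgan's proposal, keeping the classical
matter fields Gaussian at fixed $U$ and changing only their coupling. No local
change suffices. The obstruction is a general form of the familiar observation
that $1/\lambda$ is not a polynomial.

\claim{Theorem 4}{Let the gauge group be $U(1)$, let $D$ be a Wilson or
staggered operator of unit charge with $m>0$, and let every side of $\Lambda$
exceed $2r+1$. Let $\varphi$ consist of finitely many real fields per site, in
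any representation of $U(1)$. Let $M(U)$ be positive definite and gauge
covariant, with $M_{xy}$ vanishing for $|x-y|>r$ and depending only on links
within distance $r$ of $x$. Let $F(U)$ be a product of gauge invariant
functions, each depending only on links within distance $r$ of some site. Then
\[
 F(U)\int e^{-\varphi^TM(U)\varphi}\,d\varphi=\det D(U)
\]
cannot hold for all $U$.}

\pf For $|z|=1$, let $U_z$ equal $z$ on the links from $x_1=L_1-1$ to $x_1=0$,
where $L_1$ is the first side length, and 1 elsewhere. On any ball of radius
$r$, $U_z$ is a gauge transform of the trivial field by a function with values
in $\{1,z\}$. So $F(U_z)$ is constant, and the entries of $M(U_z)$ are Laurent
polynomials in $z$. The proposed identity would make
$(\det D(U_z))^2\det M(U_z)$ a nonzero constant on the unit circle. Being a
Laurent polynomial, it would equal that constant for all complex $z\ne0$.

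However, Fourier transformation gives $(\det D(U_z))^2=\prod_pf(p)^N$, where
$p_1$ runs over the solutions of $e^{{\rm i}p_1L_1}=\pm z$, with the sign set
by the boundary condition. In the Wilson and staggered cases respectively,
\[
 f(p)=\Big(m+\sum_\mu(1-\cos p_\mu)\Big)^2+\sum_\mu\sin^2p_\mu,\qquad
 f(p)=m^2+\sum_\mu\sin^2p_\mu .
\]
For fixed real $p_2,\dots,p_d$, each is a nonconstant polynomial in
$\cos p_1$, and so vanishes at some complex $p_1$. Hence $\det D(U_z)=0$ for
some $z\ne0$, a contradiction. \done

The singularity of the kernel in Proposition 1 is also necessary. Suppose that
a square integrable kernel, on any internal measure space, satisfied
(\ref{cycle}) even just for all even $\ell\ge4$. Its square $T$ would be a
Hilbert-Schmidt operator with $\operatorname{Tr}T^l=-1$ for all $l\ge2$. The
regularized determinant $\det_2(1-zT)$ of a Hilbert-Schmidt operator is
entire, and equals $\exp(-\sum_{l\ge2}z^l\operatorname{Tr}T^l/l)$ near $z=0$
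(Simon (2005, chapter 9)). Here it would equal $e^{-z}/(1-z)$, which is not
entire. In particular, no finite matrix of charges produces the loop sign. The
kernel (\ref{kernel}) is optimal in this respect: since
$\iint h^p=1/(2-p)$, it lies in $L^p$ for every $1\le p<2$.

The limits of these results should be kept in view. The probability measures
are Euclidean and live on a lattice. Their locality is that of statistical
mechanics, and has no bearing on Bell's theorem, while the Minkowski space
result is perturbative and asserts no positivity. I have not constructed a
continuum limit. As the mass in lattice units tends to zero, the range in
Theorem 1 and the number of fields in Theorem 3 both grow. Chiral gauge
theories are not covered, nor are operators that have a zero mode for some
$U$. For the latter Theorem 1 would be false, because a finite real action has
a strictly positive marginal. Local heat bath updates preserve our measures
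exactly, without matrix inversions, but I make no claim about how quickly they
converge. Within these limits, Morgan's suggestion that the fermionic signs
can belong to a classical interaction is correct beyond perturbation theory,
and the interaction can be taken to be local.

\bigskip\bigskip
\noindent{\Large\bf Bibliography}
\medskip

\entry Borrelli, A., de Forcrand, Ph., and Galli, A. (1996), `Non-hermitian
exact local bosonic algorithm for dynamical quarks'; hep-lat/9602016.

\entry C\`e, M., Giusti, L., and Schaefer, S. (2017), `A local factorization
of the fermion determinant in lattice QCD', {\sl Phys. Rev. D} {\bf 95},
034503; arXiv:1609.02419.

\entry Chaiken, S. (1982), `A combinatorial proof of the all minors matrix
tree theorem', {\sl SIAM J. Algebraic Discrete Methods} {\bf 3}, 319.

\entry Chen, Y.-A. (2020), `Exact bosonization in arbitrary dimensions',
{\sl Phys. Rev. Research} {\bf 2}, 033527.

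\entry Forman, R. (1993), `Determinants of Laplacians on graphs',
{\sl Topology} {\bf 32}, 35.

\entry Gomez-Rodriguez, M., Leskovec, J., and Krause, A. (2010), `Inferring
networks of diffusion and influence'; arXiv:1006.0234.

\entry Gremban, K. D. (1996), {\sl Combinatorial Preconditioners for Sparse,
Symmetric, Diagonally Dominant Linear Systems} (PhD thesis, Carnegie Mellon
University).

\entry Kennedy, A. D., and Kuti, J. (1985), `Noise without noise: a new Monte
Carlo method', {\sl Phys. Rev. Lett.} {\bf 54}, 2473.

\entry Kenyon, R. (2011), `Spanning forests and the vector bundle Laplacian',
{\sl Ann. Probab.} {\bf 39}, 1983; arXiv:1001.4028.

\entry L\"uscher, M. (1994), `A new approach to the problem of dynamical
quarks in numerical simulations of lattice QCD', {\sl Nucl. Phys. B}
{\bf 418}, 637.

\entry Morgan, P. (2001a), `A classical perspective on nonlocality in quantum
field theory'; quant-ph/0106141.

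\entry Morgan, P. (2001b), `A nonlocal classical perspective on quantum
electrodynamics'; quant-ph/0109027.

\entry Morgan, P. (2019), `Classical states, quantum field measurement',
{\sl Physica Scripta} {\bf 94}, 075003.

\entry Ogawa, K., Chiu, T.-W., and Hsieh, T.-H. (2009), `One-flavor algorithm
for Wilson and domain-wall fermions'; arXiv:0911.5532.

\entry Simon, B. (2005), {\sl Trace Ideals and Their Applications}, second
edition (Providence: American Mathematical Society).

\entry Slavnov, A. A. (1996), `Bosonized formulation of lattice QCD';
hep-th/9611154.

\entry Topa, P. S. (2026), `Fermionic quantum field theories as probabilistic
cellular automata in three dimensions'; arXiv:2609.14749.

\entry Weingarten, D. H., and Petcher, D. N. (1981), `Monte Carlo integration
for lattice gauge theories with fermions', {\sl Phys. Lett. B} {\bf 99}, 333.

\entry Wetterich, C. (2012), `Quantum fermions and quantum field theory from
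classical statistics'; arXiv:1201.6212.

\entry Wilson, D. B. (1996), `Generating random spanning trees more quickly
than the cover time', {\sl Proceedings of the 28th ACM Symposium on Theory of
Computing}, 296.

\end{document}
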